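\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\EF}{EFin}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\edim}{edim}
\newcommand{\GL}{\mathrm{GL}}
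\newcommand{\Hl}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\iinf}{\mathrm{inf}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Lten}{\otimes^{\mathbf L}}

\title[Fundamental gerbes of non-reduced and Noetherian stacks]{Algebraic and Nori fundamental gerbes beyond the reduced and finite type cases}
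\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the two main theorems of Tonini and Zhang on algebraic and Nori fundamental gerbes. Crystals form a Tannakian category on every connected locally Noetherian algebraic stack over a perfect field. Over an imperfect field this holds under a condition on residue fields, which cannot be omitted. The Tannakian description of the Nori gerbe needs neither reducedness nor finiteness: it holds exactly when the horizontal functions are integral over the base field. Inflexibility can be dropped as well, if the Nori gerbe is replaced by a profinite stack.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth connected variety with a rational point over a field $k$ of characteristic $p>0$. If $X$ is proper, the representations of its fundamental group scheme are the essentially finite vector bundles on $X$ \cite{Nori}. If it is not, vector bundles may have too many morphisms, and Esnault and Hogadi \cite{EH} repaired this by putting a stratification on a Frobenius pullback of the bundle.

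Tonini and Zhang \cite{TZ} carried this idea over to a fibered category $\sX$ over a field $k$. Let $\sT(\sX)$ be one of the categories $\Str(\sX)$, $\Crys(\sX)$, $\Fdiv(\sX)$ of stratified bundles, crystals or, in characteristic $p$, $F$-divided bundles. Their first theorem says that $\sT(\sX)$ is $k$-Tannakian under finiteness hypotheses that depend on $\sT$. The associated gerbe is an algebraic fundamental gerbe of $\sX$. Their second theorem concerns the category $\sT_\infty(\sX)$ of bundles with a $\sT$-structure on some Frobenius pullback. If $\sX$ is moreover reduced and inflexible, it gives an equivalence
\[
\Rep\Pi^\NN_{\sX/k}\simeq\EF(\sT_\infty(\sX))
\]
between representations of the Nori gerbe of Borne and Vistoli \cite{BV} and essentially finite objects. In this paper we investigate how far the two theorems extend.

By a \emph{Noetherian atlas} of $\sX$ we mean an fpqc covering $U\to\sX$ by a locally Noetherian scheme. When $\sT=\Crys$ we require in addition that $\sX$ be an algebraic stack and that $U\to\sX$ be smooth. Consider the following condition.
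\begin{itemize}
\item[(R)] Every point of $U$ specializes to a point whose residue field is separable up to a finite extension over $k$.
\end{itemize}
It is automatic if $k$ is perfect, and also if $U$ is locally of finite type over $k$.

\begin{mainthm}[\ref{axiom A}, \ref{ex:PID}]\label{thmI}
\leavevmode
\begin{enumerate}
\item Let $\sX$ be connected, with a Noetherian atlas satisfying \textup{(R)}. Then $\sT(\sX)$ satisfies axioms A, B and C of \cite{TZ} and is Tannakian. It is $k$-Tannakian if $\sX$ is geometrically connected and either $\Hl^0(\sO_\sX)=k$ or $\sX$ has a point over a field separably generated up to a finite extension.
\item If $k$ is imperfect, there is a connected regular Noetherian $k$-scheme of dimension one, with a rational point, on which none of the three categories is Tannakian.
\end{enumerate}
\end{mainthm}

For $\Fdiv$, part (1) is in \cite{TZ}. For $\Str$, that paper asks instead for an atlas defined over the perfection of $k$. The main point is the case of crystals, for which \cite{TZ} assumes $\sX$ locally of finite type. For $F$-finite Noetherian schemes over a perfect field of characteristic $p$, the Tannakian property follows from Bhatt's comparison between crystals and $F$-divided bundles (see the introduction of \cite{LZ}). Theorem \ref{thmI} holds in all characteristics and assumes neither $F$-finiteness nor excellence. The difficulty is that the thickenings of a Noetherian ring are not Noetherian, so Krull's intersection theorem is not available for them. We prove a substitute in \ref{uniform Krull}. We do not decide whether the three categories are equivalent in this generality.

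We turn to the Nori gerbe. Every fibered category has a universal map to a profinite stack, which we call its \emph{Nori fundamental stack} $\Pi^\NN_{\sX/k}$. It is the Nori gerbe when $\sX$ is inflexible. We also define $\sT_\infty(\sX)$ in characteristic $0$ (see \ref{T infinity}).

\begin{mainthm}[\ref{formal}, \ref{axiom C}]\label{thmII}
Let $\sX$ be any connected fibered category over any field $k$. There is a canonical $k$-linear monoidal functor
\[
\Vect(\Pi^\NN_{\sX/k})\longrightarrow\EF(\sT_\infty(\sX)).
\]
\begin{enumerate}
\item It is an equivalence if and only if $\End_{\sT_\infty(\sX)}(1)$ is integral over $k$. In characteristic $p$, or under axiom A, this is the same as asking that $\End_{\sT(\sX)}(1)$ be integral over $k$.
\item The category $\EF(\sT_\infty(\sX))$ is $k$-Tannakian if and only if this condition holds and $\sX$ is inflexible. Its gerbe is then the Nori gerbe of $\sX$.
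\end{enumerate}
\end{mainthm}

The hypotheses of the first theorem of \cite{TZ} give $\End_{\sT(\sX)}(1)=k$. So the second theorem of that paper holds without reducedness, and without inflexibility if one uses the Nori fundamental stack. The integrality condition also holds in cases where $\sT(\sX)$ is not Tannakian.

\begin{maincor}[\ref{constants}]
Let $\sX$ be a connected locally Noetherian algebraic stack over any field $k$, with a point over a finitely generated extension of $k$. Then $\Vect(\Pi^\NN_{\sX/k})$ is equivalent to $\EF(\Crys_\infty(\sX))$ and, in characteristic $p$, to $\EF(\Fdiv_\infty(\sX))$.
\end{maincor}

For $\Str$ the corollary is true under (R) and false in general (see \ref{ex:chain}).

The method of \cite{TZ} is to show that $\sT_\infty(\sX)$ itself is Tannakian. This fails for some non-reduced inflexible schemes of finite type (see \ref{ex:ribbon}). We follow instead the invariant-theoretic proof of \cite[Theorem 7.9]{BV}, which describes $\Rep\Pi^\NN_{\sX/k}$ as $\EF(\Vect(\sX))$ when $\sX$ is inflexible and pseudo-proper. We show in \ref{efin} that such a description holds exactly when $\Hl^0(\sO_\sX)$ is integral over $k$, and we apply this to a pro-object whose vector bundles are the objects of $\sT_\infty(\sX)$. The full faithfulness in \ref{efin} was known for quasi-compact, quasi-separated and geometrically reduced $\sX$ with $\Hl^0(\sO_\sX)=k$ \cite{BV2}.

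Finally, \cite{TZ} proves that the gerbe of $\Fdiv(\sX)$ is pro-smooth banded. Over a perfect field its relative Frobenius is even an equivalence, by an argument of dos Santos \cite{dS}. The case of imperfect fields is left open in \cite[Remark 6.28]{TZ}.

\begin{mainthm}[\S\ref{sec:frob}]\label{thmIII}
Let $k$ have characteristic $p$. Assume that $\Fdiv(\sX)$ satisfies axiom A and is $k$-Tannakian, with gerbe $\Pi$. If $[k:k^p]<\infty$, the relative Frobenius $\Pi\to\Pi^{(1)}$ is an equivalence. If $[k:k^p]=\infty$, it is not an equivalence for $\sX=\A^1_k$.
\end{mainthm}

The first section deals with essentially finite bundles in general, and the second deduces Theorem \ref{thmII}. Section three contains the commutative algebra, which is applied to Noetherian stacks in section four. Section five gives the counterexamples, and the last section proves Theorem \ref{thmIII}.

\section*{Notations and Conventions}

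Fibered categories are fibered in groupoids over the category of affine $k$-schemes, and are small in a fixed universe. Limits and colimits of categories are $2$-categorical. Statement numbers in \cite{TZ} refer to the arXiv version. We call $\sX$ \emph{connected} if $\Hl^0(\sO_\sX)$ is non-zero and has no non-trivial idempotent. Vector bundles on $\sX$ then have constant rank. In characteristic $p$, $F$ is the absolute Frobenius and $\sX^{(i)}$ is the base change of $\sX$ along $F^i\colon k\to k$.

An \emph{ideal} $\sI$ on $\sX$ is a family of ideals $\sI_\xi\subseteq R$, for $\xi\in\sX(R)$, compatible with extension along arrows. The Fitting ideals of a finitely presented sheaf are examples.

A \emph{finite stack} is the quotient of a flat groupoid of finite $k$-schemes. Equivalently, it is an algebraic stack of finite type with quasi-finite diagonal and finitely many isomorphism classes of $\bar k$-points \cite[Proposition 4.2]{BV}. A non-empty $\sX$ is \emph{inflexible} if every map from $\sX$ to a finite stack factors through a closed substack which is a gerbe over $k$.

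An object $E$ of an additive monoidal category $\mathcal C$ is \emph{finite} if $f(E)\simeq g(E)$ for some $f\neq g$ in $\N[t]$. The full subcategory $\EF(\mathcal C)$ consists of the kernels, in $\mathcal C$, of maps between finite objects.

We write $\sT(\sX)=\Vect(\sX_\sT)$, where $\sX_\sT$ is one of the targets in
\[
\sX\longrightarrow\sX_\str\longrightarrow\sX_\iinf\longrightarrow\sX^{(\infty)}
\]
(see \cite[\S6]{TZ}). An object of $\sX_\iinf$ over $V'$ is a nilpotent closed immersion $V\subseteq V'$ with a map $V\to\sX$. It lies in $\sX_\str$ if the map extends to $V'$. When convenient we invert the arrows in the fibers of these two categories, which changes neither their sheaves nor their maps to fibered categories. In characteristic $p$, $\sX^{(\infty)}$ is the colimit of the $\sX^{(i)}$ along the relative Frobenius maps.

Axiom A says that all finitely presented sheaves on $\sX_\sT$ are locally free. Axiom B says that $\sT(\sX)\to\Vect(\sX)$ is faithful. Axiom C says that $\sX$ and $\sX_\sT$ have the same maps to finite \'etale stacks over $\Hl^0(\sO_{\sX_\sT})$.

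A field is \emph{separable} (resp.\ \emph{separably generated}) \emph{up to a finite extension} over $k$ if it is finite over a separable (resp.\ separably generated) extension of $k$.

\section{Essentially finite bundles and finite stacks}

\begin{defn}
A \emph{pro-fibered category} is a projective system $\sZ=(\sZ_i)$ of fibered categories indexed by a directed set. We define $\Hom(\sZ,\sY)$, $\Vect(\sZ)$ and $\Hl^0(\sO_\sZ)$ as colimits over $i$. We call $\sZ$ connected if all $\sZ_i$ are, and a \emph{profinite stack} if all $\sZ_i$ are finite stacks.

A \emph{Nori fundamental stack} of $\sZ$ is a map of pro-objects $\sZ\to\Pi^\NN_{\sZ/k}$ to a profinite stack such that $\Hom(\Pi^\NN_{\sZ/k},\Gamma)\to\Hom(\sZ,\Gamma)$ is an equivalence for every finite stack $\Gamma$.
\end{defn}

\begin{rmk}\label{existence}
The Nori fundamental stack always exists and is unique up to equivalence. Indeed finite stacks are stable under finite limits, by the criterion recalled above, and $\Hom(\sZ,-)$ preserves these limits. It is therefore pro-representable \cite[\S5.3]{Lu}, by the cofiltered system of all maps from $\sZ$ to finite stacks.

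If $\sX$ is inflexible, write its Nori gerbe as a limit of finite gerbes. By \cite[Propositions 3.8, 3.9 and Theorem 5.7]{BV} this system is a Nori fundamental stack of $\sX$, and its vector bundles are the representations of the gerbe.
\end{rmk}

The aim of this section is the following result.

\begin{thm}\label{efin}
Let $\sZ$ be a connected pro-fibered category. Pullback defines a functor $\Vect(\Pi^\NN_{\sZ/k})\to\EF(\Vect(\sZ))$. It is an equivalence if and only if $\Hl^0(\sO_\sZ)$ is integral over $k$.
\end{thm}

The next three lemmas adapt arguments from \cite{Nori} and \cite[\S7]{BV}.

\begin{lem}\label{finite stacks}
Let $\Gamma$ be a connected finite stack.
\begin{enumerate}
\item Every vector bundle on $\Gamma$ is the kernel of a map between finite bundles which has locally free cokernel.
\item We have $\Gamma\simeq[\Spec A/\GL_d]$ for some $d$ and some $k$-algebra $A$ of finite type.
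\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi\colon U\to\Gamma$ be finite and faithfully flat, with $U$ a finite scheme, and let $d$ be the rank of $R=\pi_*\sO_U$. If $V$ has rank $r$ then $\pi^*V$ is free, so $V\otimes R\simeq R^{\oplus r}$. Hence $(V\otimes R)^{\otimes2}\simeq(V\otimes R)^{\oplus rd}$, and $V\otimes R$ is finite. The map $V\to V\otimes R$ is the inclusion of a subbundle. If $V'$ is its cokernel, then $V$ is the kernel of $V\otimes R\to V'\to V'\otimes R$. This proves (1).

The automorphism group scheme of a geometric point of $\Gamma$ acts freely on the fiber of $\pi$, hence faithfully on the fiber of $R$. So the frame bundle of $R$ is an algebraic space. Its pullback to $U$ is an affine scheme and a finite flat cover of it. Thus it is affine \cite[03BM]{SP}.
\end{proof}

\begin{lem}\label{factor}
Let $\sY=[\Spec A/\GL_n]$, where $A$ is of finite type and the stabilizers are finite. If $\Hl^0(\sO_\sZ)$ is integral over $k$, every map $\sZ\to\sY$ factors through a closed substack which is a finite stack.
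\end{lem}

\begin{proof}
The ring of invariants $A_0$ is of finite type, and its elements separate the closed orbits over $\bar k$ \cite[Appendix to Chapter 1]{GIT}. All orbits have the same dimension, so all are closed. The kernel $\fa$ of $A_0\to\Hl^0(\sO_\sZ)$ is finitely generated, so $\sZ$ factors through $[\Spec(A/\fa A)/\GL_n]$. This stack has finitely many $\bar k$-points up to isomorphism, because $A_0/\fa$ is finite over $k$.
\end{proof}

\begin{lem}\label{isom}
Let $V\ne0$ be the standard representation of $\GL_n$ and let $f\neq g\in\N[t]$. Then $\GL_n$ acts with finite stabilizers on the affine scheme of linear isomorphisms $f(V)\to g(V)$.
\end{lem}

\begin{proof}
Otherwise, over an algebraically closed field, there is a subgroup $G\simeq\mathbb G_a$ or $G\simeq\mathbb G_m$ of $\GL_n$ such that $f(V)\simeq g(V)$ as $G$-modules. By the Krull--Schmidt theorem we may cancel common terms, so that $f$ and $g$ share no monomial. Both are then non-zero, and they have different degrees.

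For a $G$-module $W$, let $d(W)$ be the largest $|a|$ such that the $a$-th power of the coordinate of $G$ occurs in a matrix coefficient of $W$. Then $d(V)>0$, while $d(f(V))=d(V)\deg f$ and $d(g(V))=d(V)\deg g$. This is a contradiction.
\end{proof}

Since $\Vect(\sZ)$ need not be abelian, we also have to control its kernels.

\begin{lem}\label{kernels}
Let $\sZ$ be connected and let $u\colon E\to E'$ be a map which has a kernel in $\Vect(\sZ)$. If some tensor power of $\bigwedge^{\rho+1}u$ is zero, then $\bigwedge^{\rho+1}u=0$.
\end{lem}

\begin{proof}
Let $j\colon K\to E$ be the kernel, and let $r,n,m$ be the ranks of $K,E,E'$. These bundles define a map $\sZ\to\B G$, where $G=\GL_r\times\GL_n\times\GL_m$. Let $\sA$ be the pullback of the regular representation, viewed as an algebra in the ind-category of $\Vect(\sZ)$. The three bundles become free after tensoring with $\sA$. The functor $-\otimes\sA$ is faithful, because $\sO\to\sA$ is a filtered colimit of inclusions of subbundles.

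Put $H=\Hom(\sO,\sA)$. Since $\Hom(\sO,-\otimes\sA)$ is a filtered colimit of representable functors, we obtain an exact sequence
\[
0\longrightarrow H^r\xrightarrow{\ j\ }H^n\xrightarrow{\ u\ }H^m .
\]
The $(\rho+1)$-minors of $u$ are nilpotent in $H$, and we must show that they vanish.

By McCoy's theorem, the ideal of maximal minors of an injective map of finite free modules has zero annihilator. So $H$ embeds in $\prod_\delta H[1/\delta]$, where $\delta$ runs over the $r$-minors of $j$. Over a non-zero ring $H[1/\delta]$, the cokernel of $j$ is free of rank $n-r$ and $u$ is injective on it. By McCoy's theorem again, the $(n-r)$-minors of $u$ are not all nilpotent. Hence $n-r\leq\rho$, and the $(\rho+1)$-minors vanish in $H[1/\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{efin}]
Write $\Pi=\Pi^\NN_{\sZ/k}$. A map from $\sZ$ to a finite stack $\Gamma$ extends uniquely to $\Pi$, and it factors through a connected component of $\Gamma$. So every object and arrow of $\Vect(\Pi)$ comes from a connected finite stack. By \ref{finite stacks}(1), pullback lands in $\EF(\Vect(\sZ))$. If it is an equivalence, then $\Hl^0(\sO_\sZ)=\Hl^0(\sO_\Pi)$ is a filtered colimit of finite $k$-algebras, hence integral. Assume conversely that $\Hl^0(\sO_\sZ)$ is integral over $k$.

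\emph{Full faithfulness.} Let $\sZ\to\Gamma$ be a map to a connected finite stack and let $E\in\Vect(\Gamma)$. We must show that $\Hl^0(\Pi,E)\to\Hl^0(\sZ,E)$ is bijective. If a section defined on a finite stack vanishes on $\sZ$, then $\sZ$ factors through its zero locus. This locus is a finite stack, so $\Pi$ factors through it too. This gives injectivity.

A section over $\sZ$ is a $\Gamma$-map from $\sZ$ to the total space of $E$. By \ref{finite stacks}(2) the total space satisfies the hypotheses of \ref{factor}. So the map factors through a finite stack over $\Gamma$, and hence through $\Pi$. This gives surjectivity.

\emph{Finite objects.} Let $E\neq0$ have rank $n$, with $f(E)\simeq g(E)$ and $f\neq g$. This isomorphism lifts $E\colon\sZ\to\B\GL_n$ to $[I/\GL_n]$, where $I$ is the scheme of \ref{isom}. By \ref{factor}, $E$ comes from a finite stack.

\emph{Kernels.} Let $u$ be a map between finite objects which has a kernel. By the previous steps, $u$ is the pullback of a map $u_0$ on a connected finite stack $\Gamma$. Let $\rho$ be the rank of $u_0$ at the unique point of $\Gamma$. The $\rho$-minors of $u_0$ generate the unit ideal, and the $(\rho+1)$-minors generate a nilpotent ideal. By \ref{kernels}, $\sZ$ factors through the closed substack $\Delta$ defined by the latter. On $\Delta$ the cokernel of $u_0$ is locally free. So its kernel is a vector bundle on $\Delta$, whose pullback is a kernel of $u$.
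\end{proof}

\section{Formalism for the Nori fundamental stack}

In this section $\sX\to\sX_\sT$ is an arbitrary map of fibered categories and $\sT(\sX)=\Vect(\sX_\sT)$.

\begin{defn}\label{T infinity}
We define a pro-fibered category $\sZ=(\sZ_i)$ with a map $\sX\to\sZ$, and we put $\sT_\infty(\sX)=\Vect(\sZ)$. Each $\sZ_i$ is the fiberwise pushout of a diagram $\sX\leftarrow\sX_i\to\sX_{\sT,i}$, defined as follows.

In characteristic $p$ we take $i\in\N$. For a fibered category $\sW$, let $\sW_i$ be $\sW$ with its structure map composed with the $i$-th power of the Frobenius of $\Spec k$. Thus $\Hom(\sW_i,\sY)=\Hom(\sW,\sY^{(i)})$. The map $\sX_i\to\sX$ is $F^i$, and the transition maps $\sW_{i+1}\to\sW_i$ are given by $F$.

In characteristic $0$, an index $i$ is a pair of nilpotent ideals $\mathcal N$ on $\sX$ and $\mathcal M$ on $\sX_\sT$, finitely generated on each object, with $\mathcal M|_\sX\subseteq\mathcal N$. We let $\sX_i$ and $\sX_{\sT,i}$ be their zero loci.
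\end{defn}

\begin{rmk}\label{concrete}
In characteristic $p$, an object of $\Vect(\sZ_i)$ is a triple $(\sF,\sG,\lambda)$ with $\sF\in\Vect(\sX)$, $\sG\in\sT(\sX)$ and $\lambda\colon F^{i*}\sF\simeq\sG|_\sX$. A scalar $a$ acts as $(a,a^{p^i})$, and the transition functor sends the triple to $(\sF,F^*\sG,F^*\lambda)$. So $\sT_\infty(\sX)$ is the category defined in \cite[\S5]{TZ}.

In characteristic $0$, axiom A forces $\mathcal M=0$, because $\sO/\mathcal M$ is then locally free. If moreover $\sX$ is a Noetherian algebraic stack, $\sT_\infty(\sX)$ is the category of triples $(\sF,\sG,\lambda)$ in which $\lambda$ identifies $\sF$ and $\sG$ on $\sX_\red$.
\end{rmk}

\begin{thm}\label{formal}
Assume that $\sX$ is connected and that
\begin{equation}\label{C}
\Hom(\sX_\sT,\Gamma)\to\Hom(\sX,\Gamma)\text{ is an equivalence for all finite \'etale stacks }\Gamma/k.
\end{equation}
Then $\Pi^\NN_{\sX/k}\simeq\Pi^\NN_{\sZ/k}$, and the conclusions of Theorem \ref{thmII} hold.
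\end{thm}

\begin{proof}
Let $\Gamma$ be a finite stack. We have
\[
\Hom(\sZ,\Gamma)=\Hom(\sX,\Gamma)\times_{\varinjlim\Hom(\sX_i,\Gamma)}\varinjlim\Hom(\sX_{\sT,i},\Gamma).
\]
For the first claim it is therefore enough to show that
\begin{equation}\label{colim}
\varinjlim\Hom(\sX_{\sT,i},\Gamma)\longrightarrow\varinjlim\Hom(\sX_i,\Gamma)
\end{equation}
is an equivalence.

In characteristic $p$, some relative Frobenius $\Gamma\to\Gamma^{(j)}$ with $j\geq1$ factors through a finite \'etale stack $\Delta$ \cite[Lemma 3.6]{TZ}. Twisting gives a chain
\[
\Gamma\to\Delta\to\Gamma^{(j)}\to\Delta^{(j)}\to\Gamma^{(2j)}\to\cdots.
\]
So $\varinjlim_i\Hom(\sW_i,\Gamma)\simeq\varinjlim_n\Hom(\sW,\Delta^{(nj)})$, naturally in $\sW$. In characteristic $0$ the stack $\Gamma_\red$ is finite \'etale. Any map $\sW_i\to\Gamma$ lands in $\Gamma_\red$ after enlarging $i$, and it then extends uniquely to a map $\sW\to\Gamma_\red$. So the colimit is $\Hom(\sW,\Gamma_\red)$. In both cases \eqref{colim} is an equivalence by \eqref{C}.

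Applying \eqref{C} to $\Spec k\sqcup\Spec k$ shows that $\sX_\sT$ is connected. Hence so is every $\sZ_i$. Theorem \ref{efin} now gives the functor and the first sentence of (1).

Put $R=\End_{\sT(\sX)}(1)$, and suppose that the characteristic is $p$ or that axiom A holds. The kernel of $R\to\Hl^0(\sO_\sZ)$ consists of nilpotent elements, so $R$ is integral over $k$ if $\Hl^0(\sO_\sZ)$ is. Conversely, let $R$ be integral over $k$. A function on $\sZ_i$ is a pair $(x,y)\in\Hl^0(\sO_\sX)\times R$, where $x^{p^i}=y|_\sX$ in characteristic $p$ and $x-y|_\sX$ is nilpotent in characteristic $0$. Thus $x$ and $y$ are integral over $k$, and in characteristic $p$ the element $y$ is integral over $k^{p^i}$ as well. So the pair is integral over $k$. This proves (1).

The ``if'' part of (2) follows from (1) and \ref{existence}. Conversely, assume that $\EF(\sT_\infty(\sX))$ is $k$-Tannakian. Then $\End_{\sT_\infty(\sX)}(1)=k$. Let $\sX\to\Gamma$ be a map to a finite stack, and replace $\Gamma$ by the smallest closed substack through which it factors. Then $\Vect(\Gamma)\to\Vect(\sX)$ is faithful, hence so is $\Vect(\Gamma)\to\EF(\sT_\infty(\sX))$. In particular $\Hl^0(\sO_\Gamma)=k$.

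Finite stacks have the resolution property \cite[Corollary 1.7]{TZ}, so the nilradical of $\Gamma$ is the image of a map $u\colon E\to\sO_\Gamma$ of vector bundles. A tensor power of $u$ is zero, and in a Tannakian category this forces $u=0$. So $\Gamma$ is reduced. A reduced finite stack with $\Hl^0(\sO_\Gamma)=k$ is a gerbe over $k$ \cite[Proposition 3.2]{TZ}. Thus $\sX$ is inflexible.
\end{proof}

The next lemma completes the proof of Theorem \ref{thmII}. It is the analogue over $k$ of axiom C.

\begin{lem}\label{axiom C}
Condition \eqref{C} holds for $\sX_\str$, $\sX_\iinf$ and $\sX^{(\infty)}$, for every $\sX$.
\end{lem}

\begin{proof}
Maps to an \'etale stack $\Gamma$ extend uniquely over nilpotent thickenings, which settles the first two cases. In characteristic $p$ the relative Frobenius $\phi\colon\Gamma\to\Gamma^{(1)}$ is an equivalence. So $g\mapsto\phi^{-1}\circ g^{(1)}$ is a quasi-inverse of $\Hom(\sX^{(i+1)},\Gamma)\to\Hom(\sX^{(i)},\Gamma)$, and we pass to the limit over $i$.
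\end{proof}

Another choice of $\sX_\sT$ describes the Nori gerbe whenever it exists. For reduced $\sX$ this is \cite[Theorem 5.15]{TZ}.

\begin{cor}
Let $\sX$ be inflexible over a field of characteristic $p$, and let $\sX_\sT$ be its \'etale Nori gerbe. Then $\Rep\Pi^\NN_{\sX/k}\simeq\sT_\infty(\sX)$.
\end{cor}

\begin{proof}
By \ref{formal} it suffices to show that every $\chi=(\sF,\sG,\lambda)\in\Vect(\sZ_i)$ comes from a finite stack. The bundle $\sG$ comes from a finite gerbe $\Gamma$, and $\lambda$ identifies $F^{i*}\chi$ with the pullback of $\sG$ along $\sZ_i\to\sZ_0\simeq\sX_\sT$. So $\chi$ comes from $\B\GL_n\times_{\B\GL_n}\Gamma$, where the first map is the $i$-th relative Frobenius. This is a finite stack.
\end{proof}

\section{A uniform intersection theorem}

In this section $P$ is a polynomial ring over $k$ in an arbitrary set of variables, $J\subseteq P$ is an ideal, and $A=P/J$. We write $\edim$ for embedding dimension.

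\begin{thm}\label{uniform Krull}
For every $e\geq1$ there is an integer $c\geq 1$ with the following property. If $A$ is Noetherian and all its local rings have embedding dimension at most $e$, then for all $n\geq1$
\[
\{g\in P\mid g\in(J^{cn}+\fp^j)P_\fp\text{ for all primes }\fp\supseteq J\text{ and all }j\}\subseteq J^n .
\]
\end{thm}

We will replace the rings $P/J^n$ by the stages of the Adams tower of $P\to A$, which is used for Noetherian $P$ in \cite{Ca} and \cite[\S3]{Bh}. The uniformity comes from the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS}: if an ideal $\mathfrak b$ of a regular local ring is generated by $r\geq1$ elements, then the integral closure of $\mathfrak b^r$ lies in $\mathfrak b$. It reduces us to regular sequences, for which the Tor computation below goes back to Quillen.

\begin{lem}\label{parameters}
Let $Q=P_\fp$, with maximal ideal $\fq$. Then $\fq$ has a set of generators which is linearly independent in $\fq/\fq^2$.
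\end{lem}

\begin{proof}
Well-order the variables $X_\alpha$. Let $(Q_\beta,\fq_\beta)$ be the localization of $k[X_\alpha\mid\alpha<\beta]$ at the contraction of $\fp$. We construct by transfinite induction an increasing family of generating sets $\{z_\alpha\}$ of the $\fq_\beta$, such that all linear relations among them have coefficients in $\fq_\beta$. At limit ordinals we take the union.

The ring $Q_{\beta+1}/\fq_\beta Q_{\beta+1}$ is a field or a discrete valuation ring. In the second case we add a lift $z$ of a uniformizer. By flatness, the relations among the old generators still have coefficients in the maximal ideal. If $\sum a_\alpha z_\alpha+az=0$, then $a=\sum a'_\alpha z_\alpha$ for some $a'_\alpha$. Hence $\sum(a_\alpha+a'_\alpha z)z_\alpha=0$, so $a$ and all $a_\alpha$ lie in $\fq_{\beta+1}$.
\end{proof}

\begin{lem}\label{sandwich}
Assume that $k$ is infinite. Let $\fa$ be a proper ideal of $Q=P_\fp$ such that $Q/\fa$ is Artinian of embedding dimension at most $e$, where $e\geq 1$. Then there is an ideal $\fc$ with $\fa^e\subseteq\fc\subseteq\fa$ such that
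\[
\fc^{m+1}\Lten_QM\longrightarrow\fc^m\Lten_QM
\]
is zero on homology for all $m\geq0$ and all complexes $M$ of $Q/\fc$-modules.
\end{lem}

\begin{proof}
Among the generators given by \ref{parameters}, choose $x=(x_1,\dots,x_r)$ which minimally generate the maximal ideal of $Q/\fa$. Then $r\leq e$. Subtracting linear combinations of $x$ from the other generators, we obtain a family $y$ in $\fa$ such that $(x,y)$ generates $\fq$ and is independent modulo $\fq^2$.

The ring $Q$ is a filtered union of regular local rings $Q_\lambda$ over which it is flat, namely localizations of polynomial rings in finitely many variables. A finite subfamily of $(x,y)$ is part of a regular system of parameters of every $Q_\lambda$ containing it. So $x$ is a regular sequence generating the maximal ideal of $Q/(y)$. The completion $S$ of $Q/(y)$ is therefore a regular local ring of dimension $r$, with the same Artinian quotients.

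If $r=0$ we put $\fc=(y)=\fa$ and let $b$ be the empty family. Otherwise, since the residue field is infinite, $\fa S$ has a reduction generated by $b=(b_1,\dots,b_r)$. This property depends only on the classes of the $b_i$ in $\fa S/\fq\fa S$, so we may take $b_i\in\fa$. Put $\fc=(b,y)$. The local ring $Q/\fc$ has finitely generated maximal ideal and Artinian completion $S/(b)$. By Nakayama's lemma it equals $S/(b)$. The Brian\c con--Skoda theorem gives $\fa^rS\subseteq(b)$, so $\fa^e\subseteq\fc$.

For every large enough finite subfamily $y'$ of $y$, the ideals $(b,y')$ and $(x,y')$ have the same radical in $Q$, hence in all large $Q_\lambda$. The two families have the same length, so $(b,y')$ is a regular sequence in these $Q_\lambda$. The map $k[T]\to Q$ sending a family of variables $T$ to $(b,y')$ is thus flat, and
\[
(b,y')^m\Lten_QM\simeq\bigl((T)^m\Lten_{k[T]}k\bigr)\otimes_kM .
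\]
The ideal $(T)^m$ has a linear resolution, so $\Tor_i^{k[T]}((T)^m,k)$ is concentrated in degree $m+i$. Hence $(T)^{m+1}\subseteq(T)^m$ induces zero on all these groups. We conclude by taking the colimit over $y'$.
\end{proof}

Choose a free resolution $L\to J$ over $P$, and let $\varepsilon\colon L\to P$ be the induced map of complexes. Let $C_n$ be the mapping cone of $\varepsilon^{\otimes n}\colon L^{\otimes n}\to P$. Applying $\varepsilon$ to the last factor gives maps $C_{n+1}\to C_n$. We have $\Hl_0(C_n)=P/J^n$ and $C_0\simeq0$, and there are exact triangles
\begin{equation}\label{triangle}
L^{\otimes n}\otimes_PA\longrightarrow C_{n+1}\longrightarrow C_n .
\end{equation}
For a sequence $u=(u_1,\dots,u_s)$ in $P$, let $K(u)$ be the Koszul complex, placed in homological degrees $0,\dots,s$. Put $\gamma=1+e(e+1)$.

\begin{lem}\label{local vanishing}
Assume that $k$ is infinite and that $A$ is as in \ref{uniform Krull}. Let $s\leq e$ and $N=\gamma n$, and let $\fp$ be a prime minimal over $J+(u)$. Let $g\in P$ lie in $(J^N+\fp^j)P_\fp$ for all $j$. Let $\varphi\colon K(u)\to C_N$ be a map in the derived category $D(P)$ which sends $1$ to $g$ on $\Hl_0$. Then the image of $\varphi$ in $\Hom_{D(P)}(K(u),C_n)_\fp$ is zero.
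\end{lem}

\begin{proof}
Put $Q=P_\fp$ and $\fa=(J+(u))Q$, and take $\fc$ from \ref{sandwich}. Say that a complex $M$ of $Q$-modules has \emph{level} $\ell$ if $\fc^{m+\ell}\Lten M\to\fc^m\Lten M$ is zero on homology for all $m\geq0$. Complexes of $Q/\fa$-modules have level $1$. If the outer terms of an exact triangle have levels $\ell'$ and $\ell''$, the long exact sequence shows that the middle term has level $\ell'+\ell''$.

The complex $K(u)^\vee\otimes A$ has at most $s+1$ non-zero homology modules, each killed by $J+(u)$. Filtering it by truncations, we see that $(L^{\otimes i}\otimes K(u)^\vee\otimes A)_\fp$ has level $e+1$ for all $i$. By \eqref{triangle}, the complex $M=(K(u)^\vee\otimes C_n)_\fp$ has level $\ell=n(e+1)$. Put $\bar Q=Q/\fc^\ell$. Taking $m=0$, we find that the map
\[
\Hom_{D(P)}(K(u),C_n)_\fp=\Hl_0(M)\longrightarrow\Hl_0(M\otimes_Q\bar Q)=\Hom_{D(P)}(K(u),C_n\otimes_P\bar Q)
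\]
is injective.

The ring $\bar Q$ is killed by $\fa^{e\ell}$, hence by $J^{N-n}$ and by a power of $\fp$. In particular $g$ maps to zero in $\bar Q$. Represent $\varphi$ by a map of complexes. In positive degrees $C_N\to C_n\otimes\bar Q$ is zero, because $L^{\otimes N}$ maps into $J^{N-n}L^{\otimes n}$. In degree $0$ we have $\varphi(1)\equiv g$ modulo $J^N$, so $\varphi(1)$ maps to zero too. Thus the composite $K(u)\to C_n\otimes\bar Q$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform Krull}]
Base change from $k$ to $k(t)$ keeps $A$ Noetherian, raises $e$ by at most one, and preserves the condition on $g$. By faithful flatness we may thus assume that $k$ is infinite. We show that $c=\gamma^{e+1}$ then works. Let $g$ be as in the statement and put $N_s=\gamma^{e+1-s}n$.

For $0\leq s\leq e+1$ we construct elements $u_1,\dots,u_s\in P$ and a map
\[
\varphi_s\colon K(u_1,\dots,u_s)\longrightarrow C_{N_s}
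\]
sending $1$ to $g$ on $\Hl_0$, such that every prime of $A$ containing $u_1,\dots,u_s$ has height at least $s$. For $s=0$ we take the map $P\to C_{N_0}$ given by $g$.

Given $\varphi_s$ with $s\leq e$, let $\psi$ be its composite with $C_{N_s}\to C_{N_{s+1}}$. By \ref{local vanishing}, the annihilator of $\psi$ lies in none of the finitely many primes minimal over $J+(u_1,\dots,u_s)$. Choose $u_{s+1}$ in this annihilator and outside all these primes. The complex $K(u_1,\dots,u_{s+1})$ is the cone of multiplication by $u_{s+1}$ on $K(u_1,\dots,u_s)$. So $\psi$ extends to the required map $\varphi_{s+1}$.

Since $\dim A\leq e$, the elements $u_1,\dots,u_{e+1}$ generate the unit ideal of $A$, hence of $P/J^n$. The map $\Hl_0(\varphi_{e+1})$ shows that they kill the class of $g$ in $P/J^n$. So $g\in J^n$.
\end{proof}

\begin{cor}\label{injective}
Assume that $A$ is a Noetherian local ring. For every prime $\fp\supseteq J$, the map $\varprojlim P/J^n\to\varprojlim P_\fp/\fp^nP_\fp$ is injective.
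\end{cor}

\begin{proof}
We first recall the Zariski--Nagata criterion. Let $\F$ be the prime field, $I$ the kernel of $P\otimes_\F P\to P$, and $\sP_n=(P\otimes_\F P)/I^n$, a $P$-module through the first factor. It is free, because $P$ is formally smooth over $\F$ with $\Omega_{P/\F}$ free \cite[\S16.10]{EGA}. Let $\partial_n(g)\subseteq P$ be the ideal generated by the coordinates of $1\otimes g$. Since $1\otimes a\equiv a\otimes1$ modulo $I$, for an ideal $\fa$, a prime $\fq$ and $j\geq n$ we have
\begin{equation}\label{diff}
g\in\fa^jP_\fq\ \Longrightarrow\ \partial_n(g)\subseteq\fa^{j-n+1}P_\fq .
\end{equation}
Choose a coefficient field $\sigma\colon k(\fq)\to P_\fq/\fq^nP_\fq$. The map $a\otimes b\mapsto\sigma(\bar a)b$ is defined on $\sP_n$, kills $\fq\sP_n$, and sends $1\otimes g$ to $g$. Together with \eqref{diff} this gives
\begin{equation}\label{ZN}
g\in\fq^nP_\fq\iff\partial_n(g)\subseteq\fq .
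\end{equation}

Now let $(g_n)$ represent an element of the kernel. So $g_n\in\fp^nP_\fp$, and $g_j\equiv g_n$ modulo $J^n$ for $j\geq n$. Let $\fm\subseteq P$ be the preimage of the maximal ideal of $A$. By \eqref{ZN} we have $g_j\in\fm^jP_\fm$ for all $j$. Applying \eqref{diff} to $g_n-g_j$ and to $g_j$ gives $\partial_n(g_n)\subseteq(J+\fm^{j-n+1})P_\fm$ for all $j\geq n$. By Krull's theorem in $A$, we get $\partial_n(g_n)\subseteq J$. So \eqref{ZN} gives $g_n\in\fq^nP_\fq$ for all $n$ and all primes $\fq\supseteq J$. It follows that $g_N\in(J^N+\fq^j)P_\fq$ for all $N$ and $j$.

Lech proved that $\edim R\leq\edim R'$ for a flat local map $R\to R'$ of Noetherian local rings (\cite{Le}, see also \cite[\S3]{Ma}). Every local ring of $A$ has such a map to a local ring of $\widehat A$, and $\widehat A$ is a quotient of a regular local ring of dimension $\edim A$. So all local rings of $A$ have embedding dimension at most $\edim A$. By \ref{uniform Krull} we have $g_{cn}\in J^n$, and hence $g_n\in J^n$.
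\end{proof}

\section{Stratifications, crystals and $F$-divided sheaves on Noetherian stacks}

From now on $\sT$ is $\Str$, $\Crys$ or $\Fdiv$. This section proves the following two theorems. The second makes no assumption on residue fields.

\begin{thm}\label{axiom A}
If $\sX$ has a Noetherian atlas satisfying \textup{(R)}, then axiom A holds. If $\sX$ is also connected, all the conclusions of Theorem \ref{thmI}(1) hold.
\end{thm}

\begin{thm}\label{identity}
Let $\sT$ be $\Crys$ or $\Fdiv$, and let $\sX$ be connected with a Noetherian atlas. Let $\Spec K\to\sX$ be a point over a field. An ideal on $\sX_\sT$ which vanishes on $(\Spec K)_\sT$ is zero.
\end{thm}

\begin{lem}\label{locality}
Let $\sT$ be $\Crys$ or $\Fdiv$ and let $U\to\sX$ be a Noetherian atlas. Let $\Sigma\subseteq U$ contain a specialization of every point. An ideal on $\sX_\sT$ is zero, and a finitely presented sheaf on $\sX_\sT$ is locally free, provided this holds on $(\Spec\sO_{U,u})_\sT$ for all $u\in\Sigma$.
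\end{lem}

\begin{proof}
For $\Fdiv$, the maps $U^{(i)}\to\sX^{(i)}$ are fpqc coverings, and every local ring of $U^{(i)}$ is a localization of some $\sO_{U,u}^{(i)}$ with $u\in\Sigma$.

For $\Crys$, let $(V\to\sX,\ V\subseteq V')$ be an object. The map $V\to\sX$ lifts to $U$ on an \'etale covering of $V$, and this covering extends to $V'$. So we may assume that $V$ maps to $U$. Each localization of $V\subseteq V'$ at a point is then an object of $(\Spec\sO_{U,u})_\iinf$ for some $u\in\Sigma$.
\end{proof}

\begin{lem}\label{local identity}
Let $\sT$ be $\Crys$ or $\Fdiv$, let $(A,\fm)$ be a Noetherian local $k$-algebra, and let $\fp$ be a prime of $A$. An ideal $\sI$ on $(\Spec A)_\sT$ which vanishes on $(\Spec k(\fp))_\sT$ is zero.
\end{lem}

\begin{proof}
For $\Crys$, write $A=P/J$ with $P$ a polynomial ring, and denote the preimage of $\fp$ by the same letter. Lifting the variables, we see that every object of $(\Spec A)_\iinf$ maps to $\Spec A\subseteq\Spec P/J^n$ for some $n$. Let $I_n\subseteq P/J^n$ be the value of $\sI$. The maps $I_{n+1}\to I_n$ are surjective, so each element of $I_n$ lifts to $\varprojlim I_n$. By hypothesis $I_n$ maps to zero in $P_\fp/\fp^nP_\fp$. So $\varprojlim I_n=0$ by \ref{injective}, and all $I_n$ vanish.

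For $\Fdiv$, the ideal is a compatible system $I_i\subseteq A^{(i)}$. The hypothesis says that $I_i\subseteq\fp A^{(i)}\subseteq\fm A^{(i)}$. The relative Frobenius $A^{(i+j)}\to A^{(i)}$ maps $\fm A^{(i+j)}$ into $\fm^{p^j}A^{(i)}$. So $I_i\subseteq\bigcap_j\fm^{p^j}A^{(i)}$, which is zero because $A^{(i)}$ is free over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{axiom A}]
For $\Fdiv$, axiom A is \cite[Theorem 6.23(2)]{TZ}. For the other two categories we use that axiom A holds for finite schemes over any field \cite[Theorem 6.8(3),(4)]{TZ}. Let $(A,\fm)$ be a local ring of $U$ whose residue field $K$ is finite over a separable extension $E/k$. The extension $E/k$ is formally smooth \cite[0320]{SP}. Let $\sF$ be a finitely presented sheaf on $\sX_\sT$.

Suppose $\sT=\Str$. Lifting $E$ makes $A/\fm^n$ a finite $E$-algebra. Restricting $\sF$ to the stratified site of $A/\fm^n$ over $E$, we see that $\sF$ is free on $\Spec A/\fm^n$. This holds for all $n$, so $\sF$ is free on $\Spec A$. By (R) and descent, $\sF|_\sX$ is locally free. The value of $\sF$ on any object of $\sX_\str$ is a pullback of $\sF|_\sX$, so axiom A holds.

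Suppose $\sT=\Crys$. Every nilpotent thickening over $k$ of a $K$-algebra admits a compatible $E$-algebra structure. So $\sF$ is locally free on $(\Spec K)_\iinf$, of some constant rank $r$. By \ref{local identity}, the $(r-1)$-th Fitting ideal of $\sF$ vanishes on $(\Spec A)_\iinf$. The $r$-th one is the unit ideal, by Nakayama's lemma over the local rings $P/J^n$. So $\sF$ is locally free on $(\Spec A)_\iinf$, and axiom A follows from \ref{locality}.

For connected $\sX$, axiom A implies axioms B and C, and also that $R=\End_{\sT(\sX)}(1)$ is a field over which $\sT(\sX)$ is Tannakian \cite[Proposition 5.7, Theorems 6.8 and 6.23]{TZ}. If $\Hl^0(\sO_\sX)=k$, then $R=k$ by axiom B. If $K'/k$ is separably generated up to a finite extension, then $\End_{\Str(\Spec K')}(1)$ is the separable algebraic closure of $k$ in $K'$ \cite[Proposition 6.19]{TZ}. A $K'$-point of $\sX$ embeds $R$ in this field, and geometric connectedness then forces $R=k$.
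\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
Say that an ideal $\sI$ \emph{vanishes at} a point $\Spec K_1\to\sX$ if it is zero on $(\Spec K_1)_\sT$. This is unaffected by a field extension $K_2/K_1$. For $\Fdiv$ this holds because $K_1^{(i)}\to K_2^{(i)}$ is injective. For $\Crys$ it holds because every nilpotent thickening of $K_1$ has a faithfully flat extension which is a nilpotent thickening of $K_2$ \cite[03C3]{SP}.

So the set $\Sigma$ of points of $U$ at which $\sI$ vanishes is non-empty, and its two preimages in $U\times_\sX U$ agree. By \ref{local identity} it is stable under specialization and generization. As $U$ is locally Noetherian, $\Sigma$ is open and closed. Its characteristic function descends to a non-zero idempotent on $\sX$, so $\Sigma=U$. We conclude by \ref{local identity} and \ref{locality}.
\end{proof}

\begin{cor}\label{constants}
Let $\sX$ be connected, with a Noetherian atlas and a point over a field $K$ which is separably generated up to a finite extension over $k$. If $\sT=\Str$, assume \textup{(R)}. Then
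\[
\Vect(\Pi^\NN_{\sX/k})\simeq\EF(\sT_\infty(\sX)).
\]
\end{cor}

\begin{proof}
The ring $R=\End_{\sT(\sX)}(1)$ embeds in $\End_{\sT(\Spec K)}(1)$. For $\Str$ this is because $R$ is a field, and otherwise it follows from \ref{identity}. The end of the proof of \ref{axiom A}, applied to $\Spec K$, shows that the latter ring is algebraic over $k$. In characteristic $0$ axiom A holds by \ref{axiom A}. So Theorem \ref{thmII}(1) applies in all cases.
\end{proof}

\section{Counterexamples}

In this section $k$ has characteristic $p$.

\begin{ex}\label{ex:ribbon}
\emph{An inflexible scheme of finite type for which $\sT_\infty$ is not Tannakian.} This is a variant of an example in \cite[\S5]{BV}. Let $k$ be algebraically closed and not algebraic over $\F_p$. Let $C$ be an elliptic curve with a non-torsion line bundle $L$ of degree $0$. Put $X_0=C\times\A^1$, and let $X$ be the spectrum of $\sO_{X_0}\oplus L_{X_0}$, where the second summand has square zero.

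Let $X\to\Gamma$ be a map to a connected finite stack, and let $u\colon E\to\sO_\Gamma$ be a map of bundles whose image is the nilradical. The pullback of $u$ is induced by a map $E|_{X_0}\to L_{X_0}$. Suppose this map is non-zero on some curve $C\times\{t\}$. Since $E$ is trivial on a finite cover of $\Gamma$, it becomes trivial on a smooth connected curve finite over $C$. There $L$ acquires a non-zero section, so it becomes trivial. Taking norms, $L$ is torsion, a contradiction. Hence $X$ factors through the gerbe $\Gamma_\red$, and $X$ is inflexible.

Pullback along the relative Frobenius is surjective on $\mathrm{Pic}^0$, so $L$ underlies an $F$-divided bundle. Thus $L_X$ underlies an object of $\sT(X)$. The tautological map $v\colon L_X\to\sO_X$ has $F^*v=0$, so $(v,0)$ is a morphism of $\sT_\infty(X)$. It is non-zero and its tensor square is zero. So $\sT_\infty(X)$ is not Tannakian, although $\EF(\sT_\infty(X))\simeq\Rep\Pi^\NN_{X/k}$ by \ref{constants}. The scheme $X$ is neither reduced nor pseudo-proper.
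\end{ex}

\begin{ex}\label{ex:PID}
\emph{Proof of Theorem \ref{thmI}(2).} Let $z\in k\setminus k^p$, let $\kappa=k(z^{1/p^\infty})$ and let $S=\kappa[[x]]$. Write $w$ for the element $z\in\kappa$, viewed as a constant series. The field $k$ is separable, hence formally smooth, over $\F_p(z)$. So $k\subseteq\kappa$ lifts to a ring map $k\to S$ with $z\mapsto w+x$. We regard $S$ as a $k$-algebra through this map.

Since $S$ contains $k[[x]]$, it has infinite transcendence degree over $k$. So we can choose $t_1,t_2,\ldots\in S$ algebraically independent over $k$, with $t_i\equiv w^{1/p^i}$ modulo $x$. Put $K=k(t_1,t_2,\dots)$. Then $V=K\cap S$ is a discrete valuation ring with residue field $\kappa$, and each $z-t_i^{p^i}$ is a uniformizer. A $k$-embedding of $K$ in $k((s))$ gives a second discrete valuation ring $V'$ of $K$, with residue field $k$. The ring $V\cap V'$ is a principal ideal domain whose localizations at maximal ideals are $V$ and $V'$ \cite[Theorem 12.2]{Mat}. Its spectrum $Y$ is connected, regular and one-dimensional, and it has a rational point.

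For $i\geq1$ put $\pi_i=1\otimes z-t_i\otimes1$ in the local ring $V^{(i)}$. Then $\pi_i^{p^i}=(z-t_i^{p^i})\otimes1$, so $\pi_i$ is neither a unit nor a zero divisor. The relative Frobenius sends $\pi_{i+1}$ to $\pi_i+(t_i-t_{i+1}^p)\otimes1$. Since $t_i-t_{i+1}^p$ lies in the maximal ideal of $V$, the second term is divisible by $\pi_i^{p^i}$. So the image of $\pi_{i+1}$ is a unit multiple of $\pi_i$. Finally $\pi_1$ maps to the uniformizer $\pi_0=z-t_1^p$ of $V$.

The ideals $(\pi_i)$, extended by the unit ideal over $V'$, therefore form an $F$-divided line bundle on $Y$ with a map to the unit object. The underlying map on $Y$ is the inclusion of a maximal ideal. So each of $\Fdiv(Y)$, $\Crys(Y)$ and $\Str(Y)$ contains a map between invertible objects which is neither zero nor an isomorphism. None of them is Tannakian.
\end{ex}

\begin{ex}\label{ex:chain}
\emph{Condition \textup{(R)} cannot be omitted for $\Str$ in \ref{constants}.} Keep the notation of \ref{ex:PID} and put
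\[
X=\Spec\bigl((V\cap V')\times_\kappa\kappa[s]\times_\kappa S\bigr).
\]
Here $Y$ is attached to $\A^1_\kappa$ at $s=0$, and $\Spec S$ is attached at $s=1$. The scheme $X$ is Noetherian, reduced and connected, and it has a rational point. So $k$ is integrally closed in $\Hl^0(\sO_X)$, and $X$ is inflexible by \cite[Theorem 4.4]{TZ}.

The function $f=(0,0,x)$ is not integral over $k$. It is zero on $X\setminus\Spec S$. On $X\setminus Y$ it equals $z-w$, where $z\in k$ and $w$ is a $p^n$-th power for every $n$. These two open sets cover $X$. So any two $k$-maps to $X$ which agree modulo a nilpotent ideal give the same pullback of $f$. Thus $f\in\End_{\Str(X)}(1)$, and by Theorem \ref{thmII} the functor $\Rep\Pi^\NN_{X/k}\to\EF(\Str_\infty(X))$ is not an equivalence.
\end{ex}

\section{The Frobenius of the $F$-divided gerbe}\label{sec:frob}

\begin{proof}[Proof of Theorem \ref{thmIII}]
Put $\sW=\sX^{(\infty)}$. The map $\sW\to\Pi$ induces an equivalence on vector bundles. The relative Frobenius $\sW\to\sW^{(1)}$ is the colimit of the transition maps $\sX^{(i)}\to\sX^{(i+1)}$, so it is an equivalence.

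Suppose $[k:k^p]<\infty$, and write $k'/k$ for the finite extension given by the Frobenius. Vector bundles on $\sW^{(1)}=\sW\times_kk'$ form a full subcategory of the category of $k'$-modules in $\Vect(\sW)\simeq\Vect(\Pi)$. These modules are the coherent sheaves on the gerbe $\Pi^{(1)}$, and all of them are locally free. So $\Vect(\Pi^{(1)})\to\Vect(\sW^{(1)})$ is an equivalence. Hence $\Vect(\Pi^{(1)})\to\Vect(\Pi)$ is one too, and $\Pi\simeq\Pi^{(1)}$ by Tannaka duality.

Suppose now that $[k:k^p]=\infty$ and $\sX=\Spec k[t]$, and identify $\sX^{(i)}$ with $\Spec k[t^{p^i}]$. An extension of the unit object by itself splits on each $\sX^{(i)}$. Hence
\[
\Hl^1(\Pi,\sO)=\Ext^1(1,1)=\Bigl(\prod_{i\geq0}k[t^{p^i}]\Bigr)\Big/\bigl\{(f_i-f_{i+1})_i\mid f_i\in k[t^{p^i}]\bigr\},
\]
and the absolute Frobenius acts by $(h_i)\mapsto(h_i^p)$. By flat base change, $\Hl^1(\Pi^{(1)},\sO)=\Hl^1(\Pi,\sO)\otimes_{k,F}k$. So if $\Pi\to\Pi^{(1)}$ were an equivalence, the classes $(h_i^p)$ would span $\Ext^1(1,1)$ over $k$.

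Choose $a_0,a_1,\ldots\in k$ linearly independent over $k^p$. We could then write
\[
a_it^{p^i}=\sum_{l=1}^m\lambda_lh_{l,i}^p+f_i-f_{i+1}\qquad\text{for all }i,
\]
with $\lambda_l\in k$ and $h_{l,i},f_i\in k[t^{p^i}]$. Sum these equations over $i\leq n$ and take the coefficient of $t^{p^n}$. This coefficient is zero in $f_{n+1}$, and it is zero in $f_0$ for $n$ large. So $a_n\in\sum_l k^p\lambda_l$ for all large $n$, a contradiction.
\end{proof}

\end{document}
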